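\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{definition}[theorem]{\indent Definition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{remark}[theorem]{\indent Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Attractors for non-autonomous wave equations\\ with nonlinear damping of arbitrary power growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
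We study the forced wave equation in a bounded three-dimensional domain, with a cubic nonlinearity, a force bounded in $L^2$, and a damping that grows like an arbitrary power $p$ of the velocity. A compact uniform attractor exists in the energy space if and only if $p\le5$ and the force satisfies a linear nonresonance condition. For $p>5$ there is no bounded absorbing set. Nevertheless all orbits are bounded, and for a nonresonant force there is a compact set, made of complete trajectories, which attracts every compact set. We determine exactly which bounded sets it attracts. The main tool is a Morrey estimate based on an approximate maximum principle. It also shows, in every dimension, that supercritical power damping prevents resonance, which answers a question of Haraux.

{\bf Keywords:} Non-autonomous systems; Wave equation; Supercritical damping; Uniform attractor; Resonance; Morrey estimate.
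\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of the damped wave equation
\begin{equation}\label{1.1}
u_{tt}+h(u_t)-\Delta u+f(u)=g(x,t),\qquad x\in\Omega,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^3$, with
\begin{equation}\label{1.2}
u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in X:=H^1_0(\Omega)\times L^2(\Omega).
\end{equation}
On the damping we assume that
\begin{gather}
h\in C^1(\R),\quad h(0)=0,\quad h\text{ is strictly increasing},\label{1.3}\\
h'(s)\ge c|s|^{\ell-1},\quad |h(s)|\le C|s|^p\quad\text{for large }|s|,\label{1.4}
\end{gather}
where $c>0$, $1\le\ell\le p<\infty$, and
\begin{equation}\label{1.5}
\ell=p\quad\text{if }p\ge5.
\end{equation}
The nonlinearity $f\in C^1(\R)$ and the force satisfy
\begin{gather}
|f'(s)|\le C(1+s^2),\qquad \liminf_{|s|\to\infty}f(s)/s>-\lambda_1,\label{1.6}\\
g\in L^\infty(\R;L^2(\Omega)),\label{1.7}
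\end{gather}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$.

Sun, Cao and Duan \cite{SCD} constructed a compact uniform attractor when $p<5$ and $\partial_tg\in L^r_b(\R;L^r(\Omega))$ for some $r>6/5$. They decomposed it into kernel sections when $g\in W^{1,\infty}(\R;L^2(\Omega))$. In the autonomous case the exponent $p=5$ was reached by Khanmamedov \cite{Kh}; see also \cite{CL}. Liu, Meng, Han and Zhang \cite{LMHZ} and Lasiecka and Narciso \cite{LN} allow $f$ to grow up to the fifth power, again with $p\le5$. For linear damping, Zelik \cite{Ze} showed that regularity of $g$ in time alone, or in space alone, gives a compact uniform attractor, while boundedness does not. Savostianov and Zelik \cite{SZ} note that these conditions are not necessary.

The exponent $5$ enters through the term $\int h(u_t)u$, which the energy controls only if $H^1_0\subset L^{p+1}$. Beyond this exponent even the boundedness of single solutions has been unclear. For $f=0$ and $h(s)=a|s|^{p-1}s$ in dimension $N\ge3$, boundedness is known for $p\le\frac{N+2}{N-2}$ by a method going back to Prouse \cite{Pr}. Whether it holds for larger $p$ and every force \eqref{1.7} is Problem 5.1 in Haraux's list \cite{Ha3}. We know only of partial answers under further hypotheses, such as \cite{Ha1}, and of the decay estimates of Haraux and Tebou \cite{HT} for $g=0$.

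Our purpose is to treat all exponents $p$ and all forces \eqref{1.7}. Call a bounded subset of $X$ \emph{tight} if its displacements can be uniformly approximated in $H^1_0$ by bounded subsets of $L^{p+1}$ (Definition \ref{d2.2}). Compact sets are tight, and for $p\le5$ all bounded sets are. Call $g$ \emph{nonresonant} if its translates are precompact for certain seminorms that measure the work done on waves (Definition \ref{d5.1}). This is a linear condition, and it holds for the bounded forces considered in \cite{SCD} and for the time regular and space regular ones of \cite{Ze}. We prove the following.
\begin{enumerate}
\item[(i)] For every $p$ and every $g$, bounded sets have bounded orbits, and all solutions eventually enter one fixed ball (Theorem \ref{t5.6}).
\item[(ii)] For every $p$ and every nonresonant $g$, there is a compact set which attracts a bounded set if and only if that set is tight. It is a union of kernel sections, with no further assumption on $g$ (Theorem \ref{t5.9}).
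\item[(iii)] If $\ell=p$, a compact uniform attractor exists \emph{if and only if} $p\le5$ and $g$ is nonresonant. For $p>5$ there is no bounded absorbing set (Theorem \ref{t5.10}).
\item[(iv)] Haraux's problem has a positive answer in every dimension $N\ge3$ (Theorem \ref{t4.1}).
\end{enumerate}
Statement (ii) contains both results of \cite{SCD} quoted above. We keep the cubic growth of $f$, and for $p\ge5$ we need the two-sided condition \eqref{1.5}. Thus the autonomous results of \cite{LMHZ,LN}, and that of \cite{Kh} for $p=5$ and $\ell<5$, are not special cases of ours.

The new estimate rests on the following observation. Near a strong concentration of $u$ the inertia is negligible, and the equation is close to $h(u_t)=\Delta u$, which has a maximum principle. Fast oscillations could destroy this principle. We control them by the monotonicity of $h$, applied to time differences of $u$. An iteration over scales, of Campanato type, then bounds $u$ in a Morrey space.

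Section 2 fixes the notation. Section 3 proves the Morrey estimate, and Section 4 applies it to Haraux's problem. Section 5 treats the attractor of \eqref{1.1}.

\section{Preliminaries}

In Sections 2--4, $\Omega\subset\R^N$ is smooth and bounded, $N\ge3$, and $h$ satisfies \eqref{1.3}--\eqref{1.4}. Functions on $\Omega$ are extended by zero. We write $\|\cdot\|_s$ for the norm of $L^s$, $\|\cdot\|=\|\cdot\|_2$, and
\[
q=\frac{p+1}p,\qquad \Box=\partial_t^2-\Delta,\qquad \xi_u=(u,u_t),\qquad \|\xi_u\|_X^2=\|\nabla u\|^2+\|u_t\|^2.
\]
The mean over a ball $B$ is $\avg_B$, and $\M$ is the Hardy--Littlewood maximal operator. The space $L^r_b$ consists of the functions whose $L^r$ norms on unit time intervals are bounded.

By \eqref{1.3}--\eqref{1.4}, for every $\eta>0$,
\begin{gather}
|s|^{\ell+1}+|h(s)|^q\le C(1+h(s)s),\label{2.1}\\
|a-b|^2+|a-b|^{\ell+1}\le\eta+C_\eta\,(h(a)-h(b))(a-b).\label{2.2}
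\end{gather}
For \eqref{2.2}, note that $|h(a)-h(b)|\ge c|a-b|^\ell$ when $|a-b|$ is large, and that $|h(a)-h(b)|$ stays away from zero when $|a-b|$ does.

We use the classical theory of the monotone equation
\begin{equation}\label{2.3}
\Box u+h(u_t)=G,\qquad u|_{\partial\Omega}=0.
\end{equation}

\begin{proposition}[see \cite{Br,Ha2,LS}]
For $G\in L^\infty_{loc}([0,\infty);L^2)$ and data in $X$, equation \eqref{2.3} has a unique solution $\xi_u\in C([0,\infty);X)$ which is a limit of strong solutions. It satisfies \eqref{2.3} in distributions, and $h(u_t)u_t$ is integrable on bounded time intervals. If $\hat u$ is a solution with force $\hat G$ and $w=u-\hat u$, then for $s\le t$
\begin{equation}\label{2.4}
\tfrac12\|\xi_w(t)\|_X^2+\int_s^t\!\!\int(h(u_t)-h(\hat u_t))w_t\le\tfrac12\|\xi_w(s)\|_X^2+\int_s^t\!\!\int(G-\hat G)w_t .
\end{equation}
\end{proposition}

In particular, the distance in $X$ between two solutions with the same force does not increase. By \eqref{2.1}, $u_t\in L^{\ell+1}$ and $\Box u\in L^q$ in space-time, locally in time.

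If $\xi_w\in C(I;X)$ and $\Box w\in L^q(I\times\Omega)$, we may multiply $\Box w$ by $\chi w$ when $w\in L^{p+1}$, and by $\chi w_t$ when $w_t\in L^{p+1}$, for any $\chi\in C^1$. This is justified by mollifying in time, since $C_c^\infty(\Omega)$ is dense in $H^1_0\cap L^{p+1}$.

\begin{definition}\label{d2.2}
A bounded set $\B\subset X$ is \emph{tight} if for every $\eta>0$ there is $C_\eta$ such that each $(u_0,u_1)\in\B$ admits $u_0'\in H^1_0$ with $\|\nabla(u_0-u_0')\|\le\eta$ and $\|u_0'\|_{p+1}\le C_\eta$.
\end{definition}

\section{A Morrey estimate}

In this section $\ell=p\ge\frac{N+2}{N-2}$. Set
\[
\alpha=\frac{8N}{8N+1}\cdot\frac2{p-1},\qquad m=2+\frac2\alpha,\qquad [w]=\sup_{x\in\R^N,\,r>0}r^\alpha\avg_{B_r(x)}|w|.
\]
Then $\alpha<\frac{N-2}2$ and $m>p+1$. For $w\in H^1(\R^N)$ we have $|w|\le Cr\M|\nabla w|+[w]r^{-\alpha}$ almost everywhere, for all $r>0$. Optimizing in $r$, as in Hedberg \cite{He}, gives
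\begin{equation}\label{3.1}
\|w\|_m^m\le C[w]^{m-2}\|\nabla w\|^2.
\end{equation}

Throughout the section, $u$ solves \eqref{2.3} with \emph{zero initial data} and $G\in L^\infty_{loc}([0,\infty);L^{2N/3})$. Both $u$ and $G$ are extended by zero to $t<0$. Since $u_t\in L^{p+1}$, we have $u\in C(\R;L^{p+1})$.

\subsection{Local energy estimates}

Given $(x_0,t_0)$, a radius $r$ and an amplitude $a$, put
\begin{equation}\label{3.2}
V=(a/r^2)^{1/p},\quad \tau=a/V,\quad \eps=r/\tau,\quad \tilde u(x,t)=a^{-1}u(x_0+rx,t_0+\tau t).
\end{equation}
In the rescaled domain,
\begin{equation}\label{3.3}
\eps^2\tilde u_{tt}+b(\tilde u_t)-\Delta\tilde u=k,\qquad b(s)=V^{-p}h(Vs),
\end{equation}
where $k$ is the rescaled force. With $B_\rho=B_\rho(0)$,
\begin{equation}\label{3.4}
\|k(t)\|_{L^q(B_6)}\le Cr^{1/2}a^{-1}\|G(t_0+\tau t)\|_{2N/3}.
\end{equation}
We always take $V\ge1$. Then $b$ is increasing, $b(0)=0$, and uniformly in $V$
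\[
|b(s)|\le C(1+|s|^p),\qquad b(s)s\ge c|s|^{p+1}-C.
\]
In Lemmas \ref{l3.1} and \ref{l3.2} we drop the tilde and write $v=u_t$. The constants there do not depend on the rescaled domain, which we still call $\Omega$.

If $\eps^2w_{tt}-\Delta w=H$ and $e=\frac12(\eps^2w_t^2+|\nabla w|^2)$, the two multipliers of Section 2 give
\begin{gather}
\frac d{dt}\int\chi e=\int\big(\chi Hw_t+\chi_te-w_t\nabla\chi\cdot\nabla w\big),\label{3.5}\\
\iint\chi^2|\nabla w|^2=\iint\big(\eps^2w_t(\chi^2w)_t-2\chi w\nabla\chi\cdot\nabla w+\chi^2Hw\big),\label{3.6}
\end{gather}
the latter for $\chi$ with compact support in time.

\begin{lemma}\label{l3.1}
Let $\eps\le1$ and $\|k(t)\|_{L^q(B_6)}\le1$ for $|t-s|<3$. Suppose that either {\rm(a)} $[u(t)]\le1$ for $s-3<t<s$, or {\rm(b)} $u=0$ for $t\le s-1$. Then
\[
\int_{s-1}^{s+3}\!\!\int_{B_4}\big(|v|^{p+1}+|u|^{p+1}+|\nabla u|^2\big)\le C,\qquad \int_{s-2}^{s-1}\!\!\int_{B_5}|u|^m\le C.
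\]
\end{lemma}
\pf {\it Step 1.} Assume (a). For $0\le\rho\le1$ let
\[
Q_\rho=B_{5+\rho}\times(s-2-\rho,s-1+\rho),\qquad \Phi(\rho)=1+\iint_{Q_\rho}\big(|v|^{p+1}+|\nabla u|^2\big)<\infty.
\]
Fix $\rho<\rho'$, and put $d=\rho'-\rho$ and $\rho_i=\rho+id/3$. We use cutoffs between consecutive cylinders. Poincar\'e's inequality and $[u]\le1$ give $\iint_{Q_{\rho'}}u^2\le C\Phi(\rho')$. Applying \eqref{3.1} to $\chi u(t)$, we get
\begin{equation}\label{3.7}
\iint_{Q_{\rho_2}}|u|^m\le Cd^{-2}\Phi(\rho').
\end{equation}
Let $\kappa=\max\{\frac2{p+1},\frac1q+\frac1m\}$. Since $m>p+1$, we have $\kappa<1$. By \eqref{3.6} and H\"older's inequality,
\[
\iint_{Q_{\rho_1}}|\nabla u|^2\le Cd^{-2}\iint_{Q_{\rho_2}}\big(v^2+u^2+(|b(v)|+|k|)|u|\big)\le Cd^{-4}\Phi(\rho')^\kappa.
\]
By \eqref{3.5},
\[
\iint_{Q_\rho}|v|^{p+1}\le Cd^{-1}\iint_{Q_{\rho_1}}\big(1+v^2+|\nabla u|^2+|k||v|\big)\le Cd^{-5}\Phi(\rho')^\kappa.
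\]
Hence $\Phi(\rho)\le C(\rho'-\rho)^{-5}\Phi(\rho')^\kappa$. Iterating along the radii $1-2^{-n}$ gives $\Phi(1/2)\le C$, and then \eqref{3.7} gives the bound for $|u|^m$ on $Q_0$.

{\it Step 2.} There is $s'\in[s-2,s-1]$ at which $\int_{B_5}(v^2+|\nabla u|^2+|u|^{p+1})\le C$. This follows from Step 1 in case (a) and is trivial in case (b). Let $\chi(x)$ be a cutoff between $B_4$ and $B_5$, let $j=2(p+1)/(p-1)$, and put
\[
Y=\int_{s'}^{s+3}\!\!\int\chi^j\big(|\nabla u|^2+|v|^{p+1}\big).
\]
Identity \eqref{3.5} with weight $\chi^j$, followed by Young's inequality, gives
\[
Y\le C+C\int_{s'}^{s+3}\!\!\int\big(\chi^j|k||v|+\chi^{j-1}|\nabla u||v|\big)\le C+\tfrac12Y.
\]
Here we used $\chi^{j-2}v^2=(\chi^j|v|^{p+1})^{2/(p+1)}$. So $Y\le C$. The bound for $|u|^{p+1}$ follows by integrating $v$ from $s'$. \fin

\subsection{An approximate maximum principle}

The next lemma is the central step. Its Step 3 is a discrete form of the energy inequality for the running maximum, which is familiar from the theory of hysteresis \cite{Vi}.

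\begin{lemma}\label{l3.2}
Let $T\ge2$ be an integer and $\eps\le\delta\le1$. Suppose that $\|k(t)\|_{L^q(B_4)}\le\delta$ for $-T-2<t<2$, and that
\[
\int_j^{j+1}\!\!\int_{B_4}\big(|v|^{p+1}+|u|^{p+1}\big)\le C_0,\qquad j=-T-2,\dots,1.
\]
Let $\eta$ be the norm of $(|u|-T)_+$ in $L^{p+1}(B_2\times(-T-1,-T+1))$. Then for $0<\theta\le1$
\[
\avg_{B_\theta}|u(0)|\le C_1\big(1+\theta^{-N}(T\delta^{1/2}+\eta)^{1/2}\big),
\]
where $C_1$ depends only on $C_0$, $N$ and $h$.
\end{lemma}
\pf For a function $\phi$ of time write $\bar\phi(t)=\delta^{-1}\int_0^\delta\phi(t+s)\,ds$. Then $\bar u\in C^1(H^1_0\cap L^{p+1})$ and $\bar u_t=\bar v$.

{\it Step 1. Oscillations.} Fix $s,s'\in[0,\delta]$ and $j\in\{-T-1,\dots,-1\}$. Put
\[
w(t)=u(t+s)-u(t+s'),\qquad \beta(t)=b(v(t+s))-b(v(t+s')).
\]
Then $\beta w_t\ge0$ and $\eps^2w_{tt}-\Delta w=k'-\beta$, where $k'$ is the corresponding difference of $k$. On $B_4\times(j-1,j+2)$ we have
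\[
\|w_t\|_{p+1}+\|\beta\|_q\le C,\qquad \|w\|_{p+1}+\|k'\|_q\le C\delta .
\]
So \eqref{3.6} bounds the integral of $|\nabla w|^2$ over $B_3\times(j-\frac12,j+\frac32)$ by $C\delta$. Then \eqref{3.5} gives $\int_j^{j+1}\!\int_{B_2}\beta w_t\le C\delta^{1/2}$. The function
\[
D=\overline{b(v)v}-\overline{b(v)}\,\bar v
\]
is half the mean of $\beta w_t$ over $(s,s')\in[0,\delta]^2$. Therefore $D\ge0$ and
\begin{equation}\label{3.8}
\int_j^{j+1}\!\!\int_{B_2}D\le C\delta^{1/2}.
\end{equation}

{\it Step 2. A majorant.} Let $y=\bar u+t$ for $-T-1\le t\le0$, and let $c_b=-b(-1)\in[0,C]$. Averaging \eqref{3.3} in time, we find in $\Omega$
\[
K:=-\Delta y-c_b=\mathcal R-\big(\overline{b(v)}-b(-1)\big),\qquad \mathcal R=\bar k-\eps^2\,\frac{v(t+\delta)-v(t)}\delta.
\]
Here $\|\mathcal R\|_q\le C\delta$ and $\|K\|_q\le C$ on each $B_2\times(j,j+1)$. Also $K$ is continuous in time with values in $L^q(B_2)$. By monotonicity of $b$,
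\[
\big(\overline{b(v)}-b(-1)\big)(\bar v+1)=\overline{(b(v)-b(-1))(v+1)}-D\ge-D.
\]
Since $y_t=\bar v+1$, this gives $K_+(y_t)_+\le|\mathcal R||y_t|+D$. By \eqref{3.8},
\begin{equation}\label{3.9}
\int_{-T-1}^0\int_{B_2}K_+(y_t)_+\le CT\delta^{1/2}.
\end{equation}

Next define
\[
\Gamma_i=\int_{-i-1}^{-i}(|\bar u|+|\bar v|)\,dt,\qquad \Gamma=\sum_{i=0}^T(\Gamma_i-i)_+\in H^1(B_2).
\]
On $[-i-1,-i]$ we have $y\le\Gamma_i-i$, so $y(t)\le\Gamma$ for all $t$. Moreover $\|\Gamma_i\|_{L^{p+1}(B_2)}\le C$, and hence $\int_{B_2}(\Gamma_i-i)_+\le Ci^{-p}$ for $i\ge1$. As $p>1$, it follows that $\int_{B_2}\Gamma\le C$, \emph{independently of $T$}. Choose $\rho\in(\frac32,2)$ with $\int_{\partial B_\rho}\Gamma\le C$, and solve
\[
-\Delta\psi=c_b\ \text{ in }B_\rho,\qquad \psi-\Gamma\in H^1_0(B_\rho).
\]
Then $\psi\ge0$, and $\psi\le C$ on $B_1$ by Poisson's formula.

{\it Step 3. The running maximum.} Put $z=y-\psi$ on $B_\rho$. We have $z\le\Gamma-\psi$ and $z_+\le|\bar u|$. Thus any $\zeta\in H^1(B_\rho)$ with $0\le\zeta\le z(t)_+$ lies in $H^1_0(B_\rho)$, and its extension by zero lies in $H^1_0(\Omega)\cap L^{p+1}$. For such $\zeta$,
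\begin{equation}\label{3.10}
\int\nabla z(t)\cdot\nabla\zeta=\int K(t)\zeta.
\end{equation}
Take $s_0\in(-T-1,-T)$ and a partition $s_0<s_1<\dots<s_n=0$. Let
\[
Z_i=\max_{l\le i}z(s_l)_+,\qquad \zeta_i=Z_i-Z_{i-1}=(z(s_i)-Z_{i-1})_+ .
\]
Then $0\le\zeta_i\le z(s_i)_+$ and $\zeta_i\le\int_{s_{i-1}}^{s_i}(y_t)_+\,dt$. Almost everywhere, $\nabla Z_i=\nabla z(s_i)$ on $\{\zeta_i>0\}$ and $\nabla\zeta_i=0$ on $\{\zeta_i=0\}$. So by \eqref{3.10}
\begin{align*}
\|\nabla Z_i\|^2-\|\nabla Z_{i-1}\|^2&\le2\int\nabla Z_i\cdot\nabla\zeta_i=2\int K(s_i)\zeta_i\\
&\le2\int_{s_{i-1}}^{s_i}\!\int_{B_2}K(s_i)_+(y_t)_+.
\end{align*}
Likewise $\|\nabla Z_0\|^2=\int K(s_0)Z_0\le\int_{B_2}|K(s_0)|(\bar u(s_0)-T)_+$. We sum over $i$, use $z(0)_+\le Z_n$ and Poincar\'e's inequality, and let the mesh tend to zero. Finally we average over $s_0$. With \eqref{3.9} and Jensen's inequality this yields
\[
\|z(0)_+\|_{L^2(B_\rho)}^2\le C(\eta+T\delta^{1/2}).
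\]
On $B_1$ we have $u(0)\le C+z(0)_++|u(0)-\bar u(0)|$, and the last term has $L^{p+1}$ norm at most $C\delta^{1/q}\le C\delta^{1/4}$. The same argument applies to $-u$, with damping $-b(-s)$. The two bounds prove the lemma. \fin

\subsection{Iteration over scales}

We return to the original variables.

\begin{lemma}\label{l3.3}
For every $T_0\ge1$, $\sup_{t\le T_0}[u(t)]<\infty$.
\end{lemma}
\pf Let $t_0\le T_0$ and $x_0\in\R^N$. Use \eqref{3.2} with $a=(T_0^p/r^2)^{1/(p-1)}$, so that $\tau=T_0$ and $\tilde u=0$ for $t\le-1$. If $r$ is small, uniformly in $(x_0,t_0)$, then $V\ge1$, and $\eps$ and the right side of \eqref{3.4} for $t<3$ are at most $\delta:=r^{1/2}$. Apply Lemma \ref{l3.1}(b) with $s=0$, and then Lemma \ref{l3.2} with $T=2$, $\eta=0$ and $\theta=r^{1/(8N)}$. We obtain
\[
\avg_{B_{\theta r}(x_0)}|u(t_0)|\le Ca=C(T_0)\,(\theta r)^{-\alpha},
\]
by the choice of $\alpha$. This covers all small radii. For the other radii, use $\alpha<N$ and the boundedness of $\|u(t)\|_1$ on $[0,T_0]$. \fin

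Put $\nu=(2-\alpha(p-1))/p\in(0,1)$.

\begin{proposition}\label{p3.4}
There is $L\ge1$, depending only on $\Omega$ and $h$, with the following property. Let $M\ge L$, $\rho>0$, $t_0\in\R$ and $J=\{t:|t-t_0|\le LM^{1-1/p}\}$. Suppose that
\begin{gather*}
[u(t)]\le M\quad\text{for }t\in J,\ t\le t_0,\\
L\min\{\rho,1\}^{1/2+\alpha}\|G(t)\|_{2N/3}\le M\quad\text{for a.e. }t\in J.
\end{gather*}
Then for every $x_0$
\begin{equation}\label{3.11}
\rho^\alpha\avg_{B_\rho(x_0)}|u(t_0)|\le M/4.
\end{equation}
If moreover $\rho\le1$ and $\tau=M^{1-1/p}\rho^\nu$, then
\begin{equation}\label{3.12}
\frac1\tau\int_{t_0-\tau}^{t_0}\avg_{B_\rho(x_0)}\Big(\frac{|u_t|^{p+1}}{(M\rho^{-2-\alpha})^q}+\frac{|\nabla u|^2}{(M\rho^{-1-\alpha})^2}\Big)dt\le L.
\end{equation}
\end{proposition}
\pf Since $\|u(t_0)\|_1\le C_\Omega M$ and $\alpha<N$, \eqref{3.11} holds for $\rho\ge\rho_0$, where $\rho_0=\rho_0(\Omega,\alpha)\ge1$. Let $\rho\le\rho_0$. We shall choose $\theta$, $T$, $\delta$ and $L$, in this order.

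Use \eqref{3.2} with $r\in\{\rho,\rho/\theta\}$ and $a=Mr^{-\alpha}$. Then
\[
V^p=Mr^{-2-\alpha},\qquad \tau=M^{1-1/p}r^\nu,\qquad \eps=M^{1/p-1}r^{1-\nu}.
\]
If $L$ is large in terms of $\rho_0,\theta,T,\delta$, then $V\ge1$, $\eps\le\delta$, and the rescaled times $|t|\le T+4$ correspond to points of $J$. For these times $\|k(t)\|_{L^q(B_6)}\le\delta$ by \eqref{3.4}, and $[\tilde u(t)]\le1$ when $t\le0$. So Lemma \ref{l3.1}(a) applies for $s=-T-1,\dots,0$. Taking $r=\rho$ and $s=0$ gives \eqref{3.12}.

Now take $r=\rho/\theta$. Lemma \ref{l3.1} supplies the hypothesis of Lemma \ref{l3.2}, with $C_0$ independent of our choices. Its $L^m$ bound gives $\eta^{p+1}\le CT^{p+1-m}$. Choose $\theta\le1$ with $2C_1\theta^\alpha\le1/4$. Then choose $T$ large and $\delta$ small, so that $T\delta^{1/2}+\eta\le\theta^{2N}$. Lemma \ref{l3.2} gives $\theta^\alpha\avg_{B_\theta}|\tilde u(0)|\le1/4$, which is \eqref{3.11}. \fin

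\begin{corollary}\label{c3.5}
Let $N=3$ and $R\ge1$. Suppose that $\|G(t)\|\le R^3$ for a.e.\ $t$, and $\|\nabla u(t)\|\le R$ for $t\le t_*$. Then for $t\le t_*$, $\rho\le1$ and all $x_0$,
\[
\|u(t)\|_m\le CR^{2-6/m},\qquad \int_{t-1}^t\avg_{B_\rho(x_0)}|u_t|^p\le C_R\,\rho^{-2-\alpha}.
\]
\end{corollary}
\pf By Lemma \ref{l3.3}, $M=\sup_{t\le t_*}[u(t)]$ is finite. Suppose that $M\ge LR^{2-2\alpha}$. Then \eqref{3.11} holds for $\rho\le R^{-2}$ and $t_0\le t_*$. For $\rho\ge R^{-2}$, the embedding $H^1_0\subset L^6$ and $\alpha<1/2$ give
\[
\rho^\alpha\avg_{B_\rho(x_0)}|u|\le CR\rho^{\alpha-1/2}\le CR^{2-2\alpha}.
\]
So in all cases $M\le CR^{2-2\alpha}$, and \eqref{3.1} gives the first bound. For the second, replace $M$ by $\max\{M,LR^3\}$, cover $(t-1,t)$ by at most $1+1/\tau$ intervals of length $\tau$, and use \eqref{3.12} and H\"older's inequality. \fin

\section{Boundedness in arbitrary dimension}

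\begin{theorem}\label{t4.1}
Let $N\ge3$, and let $h$ satisfy \eqref{1.3}--\eqref{1.4} with $\ell=p\ge\frac{N+2}{N-2}$. If $G\in L^\infty(0,\infty;L^2(\Omega))$, then every solution of \eqref{2.3} satisfies
\[
\sup_{t\ge0}\|\xi_u(t)\|_X\le\|\xi_u(0)\|_X+C,
\]
where $C$ depends only on $\Omega$, $h$ and the norm of $G$.
\end{theorem}
\pf By \eqref{2.4} we may assume zero data. Fix $t_*>0$ and put $\gamma=p/(p-1)$. The constants below do not depend on $t_*$.

{\it Step 1. Truncation.} Let $\Lambda(t)=(1+|t-t_*|)^{\gamma N/(N-2)}$ and $\hat G=G\,1_{\{|G|\le\Lambda\}}$. Since $2-q=1/\gamma$,
\begin{gather*}
\|G-\hat G\|_q^q\le\Lambda^{q-2}\|G\|^2\le C(1+|t-t_*|)^{-N/(N-2)},\\
\|\hat G\|_{2N/3}\le C\Lambda^{1-3/N}=C(1+|t-t_*|)^{\gamma(N-3)/(N-2)}.
\end{gather*}
Let $\hat u$ be the solution with zero data and force $\hat G$, and let $w=u-\hat u$. Where $G\ne\hat G$ we have $|G-\hat G|\ge1$. So \eqref{2.2} and Young's inequality give
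\[
(G-\hat G)w_t\le(h(u_t)-h(\hat u_t))w_t+C|G-\hat G|^q.
\]
The bound for $\|G-\hat G\|_q^q$ is integrable in time, so $\|\xi_w(t_*)\|_X\le C$ by \eqref{2.4}.

{\it Step 2. The truncated solution.} Fix $\kappa>0$ with $(1+2L\kappa)^\gamma\le2$, and put $M_\lambda(t)=(\lambda+\kappa|t-t_*|)^\gamma$. There is $\lambda_0$, independent of $t_*$, such that $M_{\lambda_0}(t)\ge L\max\{1,\|\hat G(t)\|_{2N/3}\}$ for a.e.\ $t$. By Lemma \ref{l3.3}, for large $\lambda$,
\begin{equation}\label{4.1}
[\hat u(t)]\le M_\lambda(t)\quad\text{for all }t\le t_*.
\end{equation}
Suppose that \eqref{4.1} holds with some $\lambda\ge\lambda_0$. Let $t_0\le t_*$ and $M=2M_\lambda(t_0)$. The interval $J$ of Proposition \ref{p3.4} has half-length at most $2L(\lambda+\kappa|t_0-t_*|)$, so $M_\lambda\le M$ on $J$. The proposition therefore applies for all $\rho$, and
\[
[\hat u(t_0)]\le\tfrac12M_\lambda(t_0)\le M_{\lambda'}(t_0),\qquad \lambda'=2^{-1/\gamma}\lambda.
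\]
Thus \eqref{4.1} holds with $\lambda'$. After finitely many steps it holds with $\lambda_0$.

Now apply \eqref{3.12} with $t_0=t_*$, $\rho=1$ and $M=2\lambda_0^\gamma$, on finitely many balls covering $\Omega$. We find a time $s\in(t_*-C,t_*)$ with $\|\xi_{\hat u}(s)\|_X\le C$. By \eqref{2.4}, $\|\xi_{\hat u}(t_*)\|_X\le C$. Together with Step 1, this proves the theorem. \fin

\section{Application to the semilinear equation}

\subsection{Mathematical setting}

From now on $N=3$ and \eqref{1.3}--\eqref{1.7} hold. Let $\Sigma_0$ be the set of time translates of $g$, and let $\Sigma$ be its weak-$*$ closure in $L^\infty(\R;L^2)$. The set $\Sigma$ is compact, metrizable and invariant under translations.

We regard \eqref{1.1} with force $\sigma\in\Sigma$ as \eqref{2.3} with $G=\sigma-f(u)$. The map $f:H^1_0\to L^2$ is Lipschitz on bounded sets, so \eqref{2.4} gives unique local solutions. By \eqref{1.6} there is $\lambda\in[0,\lambda_1)$ with
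\begin{equation}\label{5.1}
f(s)\operatorname{sgn}s\ge-\lambda|s|-C.
\end{equation}
Put $F(s)=\int_0^sf$. For a suitable constant $C_f$, the energy $\E=\frac12\|\xi_u\|_X^2+\int F(u)+C_f$ satisfies
\begin{gather}
1+c\|\xi_u\|_X^2\le\E\le C\big(1+\|\xi_u\|_X^2+\|u\|_4^4\big),\label{5.2}\\
\E(t)+\frac12\int_s^t\!\!\int h(u_t)u_t\le\E(s)+C(t-s),\qquad s\le t.\label{5.3}
\end{gather}
Hence solutions are global. They define processes $U_\sigma(t,\tau)$ on $X$, with $U_\sigma(t+s,\tau+s)=U_{\sigma(\cdot+s)}(t,\tau)$.

A set $K$ \emph{attracts} $\B$ if
\[
\lim_{t\to\infty}\ \sup_{\sigma\in\Sigma,\ y\in\B}\operatorname{dist}_X(U_\sigma(t,0)y,K)=0.
\]
The \emph{uniform attractor} is the smallest closed set that attracts all bounded sets \cite{CV}.

For a compact interval $I$, let $\W(I)$ be the space of functions $w$ with $\xi_w\in C(I;X)$ and finite norm
\[
\|w\|_{\W(I)}=\max_I\|\xi_w\|_X+\|w_t\|_{L^{\ell+1}(I\times\Omega)}+\|\Box w\|_{L^q(I\times\Omega)}.
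\]
By \eqref{2.1} and \eqref{2.4}, solutions of \eqref{2.3} with bounded data and bounded forces are bounded in $\W(I)$.

\begin{definition}\label{d5.1}
The force $g$ is \emph{nonresonant} if, for every compact interval $I$, the set $\Sigma_0$ is totally bounded for the seminorm
\[
|\sigma|_I=\sup\Big\{\Big|\int_I\!\int\sigma w_t\Big|:\ \|w\|_{\W(I)}\le1\Big\}.
\]
\end{definition}

This seminorm is weak-$*$ lower semicontinuous. So if $g$ is nonresonant, then $\Sigma$ is totally bounded too, and
\begin{equation}\label{5.4}
\sigma_n\to\sigma\ \text{ in }\Sigma\quad\Longrightarrow\quad|\sigma_n-\sigma|_I\to0.
\end{equation}

\begin{proposition}
Suppose that $g$ is a limit in $L^1_b(\R;L^2)$ of sums $g_1+g_2$ of elements of $L^\infty(\R;L^2)$, where $\partial_tg_1\in L^r_b(\R;L^r)$ for some $r>6/5$, and $g_2$ takes values in a finite-dimensional subspace of $C_c^\infty(\Omega)$. Then $g$ is nonresonant.
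\end{proposition}
\pf Since $|\sigma|_I\le\|\sigma\|_{L^1(I;L^2)}$, nonresonance is preserved by such limits, and clearly by sums. For translates $\sigma$ of $g_1$, integration by parts in time gives $|\iint\sigma w_t|\le C\max_I\|w\|_s$ with $s=\max\{2,r'\}<6$. For translates of $g_2$ we have $|\iint\sigma w_t|\le C\sum_j\max_I|(w_t,e_j)|$, with finitely many $e_j\in C_c^\infty(\Omega)$. The unit ball of $\W(I)$ is totally bounded for both right-hand sides: it is precompact in $C(I;L^s)$, and the functions $(w_t,e_j)$ are bounded in $W^{1,q}(I)$. The Arzel\`a--Ascoli theorem concludes the proof. \fin

\begin{remark}
Not every bounded force is nonresonant, as in the linear examples of \cite{Ze}. Let $g=\cos n(x_1-t)$ for $2\pi n\le t<2\pi(n+1)$, $n\ge1$, and $g=0$ for $t<2\pi$. Testing $g(\cdot+2\pi n)$ on $[0,2\pi]$ with $w=n^{-1}\chi(x)\sin n(x_1-t)$, where $\chi\in C_c^\infty(\Omega)$ and $\int\chi\ne0$, shows that \eqref{5.4} fails.
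\end{remark}

\subsection{A bounded attracting set}

Nonresonance is not needed in this subsection. Let $u$ solve \eqref{1.1} with force $\sigma\in\Sigma$. If $p\ge5$, the \emph{companion} of $u$ from time $t_1$ is the solution $\hat u$ of \eqref{2.3} with $G=\sigma-f(u)$ and zero data at $t_1$. If $p<5$, we put $\hat u=u$ and $m=6$. In both cases $m>p+1$, and by \eqref{2.4}
\begin{equation}\label{5.5}
\|\xi_u(t)-\xi_{\hat u}(t)\|_X\le\|\xi_u(t_1)\|_X,\qquad t\ge t_1.
\end{equation}
If $\E\le E$ on $[t_1,t_*]$, then on this interval
\begin{equation}\label{5.6}
\|\xi_{\hat u}\|_X\le CE^{1/2},\qquad \|\hat u\|_m\le CE^{1-3/m}.
\end{equation}
For $p\ge5$ this is Corollary \ref{c3.5} with $R=CE^{1/2}$, after setting $G=0$ for $t>t_*$. What matters is that the exponent $1-3/m$ is less than one.

Let $\vartheta$ be the $1$-periodic function equal to $30s^2(1-s)^2$ on $[0,1]$. Its mean is $1$, and $|\vartheta'|\le C\vartheta^{1/2}$. On a unit interval we use the translate of $\vartheta$ that vanishes at the endpoints.

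\begin{lemma}\label{l5.4}
Let $t\ge t_1$ and $I=[t,t+1]$. If $\E(t+1)\ge\E(t)-1$, then
\[
\E(t+1)\le C\Big(1+\sup_I\|\hat u\|_m+\sup_I\|\xi_u-\xi_{\hat u}\|_X^2\Big).
\]
\end{lemma}
\pf By \eqref{5.3} and \eqref{2.1}, $\|u_t\|_{\ell+1}+\|h(u_t)\|_q\le C$ on $I\times\Omega$, and $\E$ varies by at most $C$ on $I$. Put $E=\E(t+1)$ and $Y=\int_I\vartheta\|\nabla u\|^2$.

{\it Case $p<5$.} Multiply the equation by $\vartheta u$ and use \eqref{5.1}. Since
\[
\|\vartheta u\|_{L^{p+1}(I\times\Omega)}^{p+1}\le C\int_I\vartheta\|\nabla u\|^{p+1}\le CYE^{(p-1)/2},
\]
we get $Y\le C\big(1+Y^{1/2}+(YE^{(p-1)/2})^{1/(p+1)}\big)$. Hence $Y\le CE^{(p-1)/(2p)}$. At some time in $I$ we have $\|\xi_u\|_X^2\le Y+C$. So \eqref{5.2} gives $E\le C(1+Y^2)\le CE^{(p-1)/p}$, that is, $E\le C$.

{\it Case $p\ge5$.} Let $\bar u=\int_I\vartheta u\,ds$. Then $\|u(s)-\bar u\|_{p+1}\le C$ on $I$, and
\[
-\Delta\bar u=k-\int_I\vartheta f(u)\,ds,\qquad \|k\|_q\le C.
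\]
Where $u\bar u<0$ we have $|u|\le|u-\bar u|$. Together with \eqref{5.1}, this gives
\[
-f(u)\operatorname{sgn}\bar u\le\lambda|\bar u|+C(1+|u-\bar u|^3).
\]
As $3q\le p+1$, it follows that $(-\Delta\bar u)\operatorname{sgn}\bar u\le\lambda|\bar u|+k'$ with $\|k'\|_q\le C$. For $0\le\zeta\in C_c^\infty(\Omega)$ let $\psi=(-\Delta-\lambda)^{-1}\zeta\ge0$. Test with $\psi\bar u(\bar u^2+\eta)^{-1/2}$ and let $\eta\to0$. By elliptic regularity and the embedding $W^{2,(3q)'}\subset L^{3(p+1)}$,
\[
\int|\bar u|\zeta\le\|k'\|_q\|\psi\|_{p+1}\le C\|\zeta\|_{(3q)'}.
\]
Thus $\|u(s)\|_{3q}\le C$ on $I$. Consequently $\|f(u)\|_q\le C$, and $\|u\|_4^4\le\|u\|_3^2\|u\|_6^2\le C\|\nabla u\|^2$. By \eqref{5.2}, $E\le C(1+Y)$. Finally, multiplying the equation by $\vartheta\hat u$ gives
\[
\int_I\vartheta(\nabla u,\nabla\hat u)\le\int_I\vartheta(u_t,\hat u_t)+C\sup_I\|\hat u\|_{p+1}.
\]
Writing $\hat u=u-(u-\hat u)$ in the two integrals yields the required bound for $Y$. \fin

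We can already conclude that \emph{bounded sets have bounded orbits}, uniformly in $\sigma$. Let $E$ be the maximum of $\E$ on $[0,t_*]$. If it is attained at a time at most $1$, then $E\le\E(0)+C$. Otherwise Lemma \ref{l5.4}, \eqref{5.5} and \eqref{5.6} with $t_1=0$ give
\begin{equation}\label{5.7}
E\le C\big(1+E^{1-3/m}+\|\xi_u(0)\|_X^2\big).
\end{equation}
This bounds $E$ independently of $t_*$.

The next lemma uses the growth bound for the $L^{p+1}$ norm that Haraux and Tebou \cite{HT} exploit in the unforced case.

\begin{lemma}\label{l5.5}
If $\B$ is tight, then $\|\xi_u(t)-\xi_{\hat u}(t)\|_X\to0$ as $t\to\infty$, uniformly for $\sigma\in\Sigma$ and $\xi_u(t_1)\in\B$.
\end{lemma}
\pf We may assume $p\ge5$ and $t_1=0$. Constants $C$ may depend on $\B$. By \eqref{5.7}, $G=\sigma-f(u)$ is bounded in $L^2$. Fix $\eta\in(0,1)$, and let $u'$ solve \eqref{2.3} with force $G$ and data $(u_0',u_1)$ as in Definition \ref{d2.2}. Then $\|\xi_u-\xi_{u'}\|_X\le\eta$ at all times. Put
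\[
w=u'-\hat u,\qquad \beta=h(u'_t)-h(\hat u_t),\qquad d_n=\int_n^{n+1}\!\!\int\beta w_t.
\]
By \eqref{2.4}, $\|\xi_w\|_X$ is bounded and nonincreasing, and $\sum d_n\le C$. Split $w_t$ according to whether $|w_t|\le1$. By \eqref{2.2},
\begin{equation}\label{5.8}
|w(t)|\le t+w_2(t),\qquad \|w_2(t)\|_{p+1}\le C_\eta+Ct^{1/q}.
\end{equation}
Let $\eps>0$. Since $\sum1/n=\infty$, there is an integer $n\ge\max\{1,C_\eta^q\}$ with $nd_n\le\eps$, and $n$ is bounded in terms of $\eps$, $\eta$ and $\B$ only. Let $I=(n,n+1)$. Below, $o(1)$ tends to zero with $\eps$, uniformly in $u$.

On $I\times\Omega$, \eqref{2.2} gives $\|w_t\|_{p+1}=o(1)$, while $\|\hat u_t\|_{p+1}+\|\beta\|_q\le C$. So $\beta$ is small in measure, and hence $\|\beta\|_1=o(1)$. We claim that
\begin{equation}\label{5.9}
\int_I\!\int|\beta||w|=o(1).
\end{equation}
On the set $S=\{|w_t|\ge1+|\hat u_t|\}$ we have $|\beta|+|\beta|^q\le C\beta w_t$. By \eqref{5.8}, $S$ contributes at most $Cnd_n+C(nd_n)^{1/q}=o(1)$.

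Off $S$ we have $|\beta|\le C(1+|\hat u_t|^p)$. Put $k=\int_I|\beta|1_{S^c}\,dt$ and $\bar w=\int_Iw\,dt$. Since $\sup_I\|w-\bar w\|_{p+1}=o(1)$, it remains to bound $\int k|\bar w|$. By Corollary \ref{c3.5}, $\avg_{B_\rho(x)}k\le C\rho^{-2-\alpha}$ for all balls; for $\rho\ge1$ this follows from $\|k\|_1\le C$. Hence $k*|x|^{-1}\le C(r^2\M k+r^{-\alpha})$ for all $r>0$, and so $k*|x|^{-1}\le C(\M k)^{\alpha/(2+\alpha)}$. Put $s=1+\alpha/(2+\alpha)$. Then
\[
\Big(\int k|\bar w|\Big)^2\le C\|\nabla\bar w\|^2\int k\,(k*|x|^{-1})\le C\|k\|_s^s.
\]
The inequality $\alpha(p-1)<2$ says exactly that $s<q$. So $\|k\|_s=o(1)$ by interpolation between $L^1$ and $L^q$, which proves \eqref{5.9}.

Multiply $\Box w+\beta=0$ by $\vartheta w$. We obtain $\int_I\vartheta\|\xi_w\|_X^2=o(1)$. For small $\eps$ it follows that $\|\xi_w(t)\|_X\le\eta$ for $t\ge n+1$. \fin

\begin{theorem}\label{t5.6}
Assume \eqref{1.3}--\eqref{1.7}. Then the orbits of any bounded set are bounded, uniformly in $\sigma\in\Sigma$. There is $R_0$ such that
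\[
\B_0=\{(u_0,u_1):\ \|(u_0,u_1)\|_X\le R_0,\ \|u_0\|_m\le R_0\}
\]
attracts every tight set $\B$. More precisely, there is $t_1=t_1(\B)$ such that the companions from time $t_1$ of the solutions starting in $\B$ stay in $\B_0$, and $\|\xi_u(t)-\xi_{\hat u}(t)\|_X\to0$ uniformly.
\end{theorem}
\pf The first assertion was proved in \eqref{5.7}. Let $E=\limsup_{t\to\infty}\sup\E(t)$, where the supremum is over $\sigma\in\Sigma$ and $\xi_u(0)\in\B$. Choose $t_1$ so that $\E\le2E$ for $t\ge t_1$. The set of all states at time $t_1$ is tight, because for $p\ge5$ the differences $u(t_1)-u(0)$ are bounded in $L^{p+1}$. By Lemmas \ref{l5.4} and \ref{l5.5} and by \eqref{5.6}, for all large $t$,
\[
\E(t+1)\le\max\big\{\E(t)-1,\ C(1+E^{1-3/m})\big\},
\]
with $C$ independent of $\B$. Hence $E\le C(1+E^{1-3/m})$, so $E$ is bounded independently of $\B$. Now \eqref{5.6} gives $R_0$. \fin

\subsection{Uniform asymptotic compactness}

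With the companions at hand, we can follow the double limit method of \cite{CL,Kh,SCD}.

\begin{theorem}\label{t5.7}
Let $g$ be nonresonant and $\B$ tight. If $y_n\in\B$, $\sigma_n\in\Sigma$ and $t_n\to\infty$, then the sequence $U_{\sigma_n}(t_n,0)y_n$ is precompact in $X$.
\end{theorem}
\pf Translate time so that the solutions $u_n$ start at $-t_n$, and call the translated forces $\sigma_n$ again. Let $\hat u_n$ be the companions from Theorem \ref{t5.6}. On each interval $[-T,0]$, for large $n$, they lie in $\B_0$ and are bounded in $\W$, and $\xi_{u_n}-\xi_{\hat u_n}\to0$ uniformly in $X$. Along a subsequence, $\sigma_n$ converges in $\Sigma$ and, for every $T$,
\[
u_n\to u\ \text{in }C([-T,0];L^4),\qquad \hat u_n\to u\ \text{in }C([-T,0];L^{p+1}),
\]
while $\partial_tu_n\rightharpoonup u_t$ and $f(u_n)\rightharpoonup f(u)$ in $L^2((-T,0)\times\Omega)$. The convergence of $\hat u_n$ uses $m>p+1$.

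Put $w=\hat u_n-\hat u_j$, $e=\frac12\|\xi_w\|_X^2$ and $d=\int(h(\partial_t\hat u_n)-h(\partial_t\hat u_j))w_t$. Write $A=o(1)$ if $\limsup_n\limsup_j|A|=0$. By \eqref{2.4},
\begin{equation}\label{5.10}
e(0)+\int_s^0d\le e(s)+r(s),\qquad r(s)=\int_s^0\!\!\int\big(\sigma_n-\sigma_j-f(u_n)+f(u_j)\big)w_t.
\end{equation}
We claim that $r(s)=o(1)$ for each $s$. For the forces this follows from \eqref{5.4}. In the other term we may replace $w_t$ by $\partial_t(u_n-u_j)$, and
\begin{align*}
\int_s^0\!\!\int(f(u_n)-f(u_j))\partial_t(u_n-u_j)={}&\Big[\int\big(F(u_n)+F(u_j)\big)\Big]_s^0\\
&-\int_s^0\!\!\int\big(f(u_n)\partial_tu_j+f(u_j)\partial_tu_n\big).
\end{align*}
Letting $j\to\infty$ and then $n\to\infty$ gives $2[\int F(u)]_s^0-2\iint f(u)u_t=0$. This proves the claim. Since $r$ is bounded on $[-T,0]$, also $\int_{-T}^0|r|=o(1)$.

Let $T$ be an integer. Multiply the equation for $w$ by $\vartheta w$. Since $w$ is $o(1)$ in $L^{p+1}$ and $\Box w$ is bounded in $L^q$, \eqref{2.2} and \eqref{5.10} give
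\[
\int_{-T}^0\vartheta e\le\int_{-T}^0\vartheta\|w_t\|^2+o(1)\le C\eta T+C_\eta R_0^2+o(1).
\]
By \eqref{5.10} again, $e(0)\le C\eta+C_\eta R_0^2/T+o(1)$. Let $T\to\infty$ and then $\eta\to0$. We get $e(0)=o(1)$, so $\xi_{\hat u_n}(0)$ is a Cauchy sequence, and so is $\xi_{u_n}(0)$. \fin

\subsection{Existence and structure of the attractor}

\begin{lemma}\label{l5.8}
Let $g$ be nonresonant. If $y_n\to y$ in $X$ and $\sigma_n\to\sigma$ in $\Sigma$, then $U_{\sigma_n}(t,\tau)y_n\to U_\sigma(t,\tau)y$ in $X$.
\end{lemma}
\pf Let $e_n(t)$ be the squared distance between the two solutions. By \eqref{2.4},
\[
e_n(t)\le e_n(\tau)+C|\sigma_n-\sigma|_{[\tau,t]}+C\int_\tau^te_n .
\]
By \eqref{5.4} and Fatou's lemma, $e=\limsup e_n$ satisfies $e(t)\le C\int_\tau^te$. Hence $e=0$. \fin

Let $\mathcal K_\sigma$ be the set of complete trajectories of $U_\sigma$ whose range is tight, and let $\mathcal K_\sigma(0)$ be the set of their values at time $0$. For $p\le5$, $\mathcal K_\sigma$ is the usual kernel, consisting of all bounded complete trajectories.

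\begin{theorem}\label{t5.9}
Let $\Omega\subset\R^3$ be smooth and bounded, assume \eqref{1.3}--\eqref{1.7}, and let $g$ be nonresonant. Then
\[
\mathscr A=\bigcup_{\sigma\in\Sigma}\mathcal K_\sigma(0)
\]
is nonempty, compact in $X$, and contained in $\B_0$. It attracts a bounded set if and only if that set is tight. It is the smallest closed set that attracts all tight sets, and this remains true if $\Sigma$ is replaced by $\Sigma_0$ in the definition of attraction. In particular, for $p\le5$ it is the uniform attractor.
\end{theorem}
\pf For a nonempty tight set $\B$, let $\omega(\B)$ be the set of limits of the sequences in Theorem \ref{t5.7}. By that theorem and the standard argument \cite[Lemma 3.3]{SCD}, $\omega(\B)$ is nonempty and compact, attracts $\B$, and lies in every closed set that attracts $\B$. In particular $\omega(\B)\subset\B_0$, since $\B_0$ is closed.

Let $z\in\omega(\B)$. After a translation, $z=\lim U_{\sigma_n}(0,-t_n)y_n$. By a diagonal argument we may assume that $\sigma_n\to\sigma$ and that $U_{\sigma_n}(-i,-t_n)y_n$ converges for each $i\in\mathbb N$. By Lemma \ref{l5.8}, these solutions converge at every time to a complete trajectory of $U_\sigma$ through $z$. Its range lies in $\omega(\B)$ and is therefore tight. So $\omega(\B)\subset\mathscr A$.

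Conversely, let $Z\in\mathcal K_\sigma$ have range $\B'$. Each value $Z(t)=U_\sigma(t,t-n)Z(t-n)$ lies in $\omega(\B')\subset\B_0$. The set $\B_0$ is tight, so the same formula gives $Z(0)\in\omega(\B_0)$. Thus $\mathscr A=\omega(\B_0)$. This proves compactness, attraction of tight sets, and minimality.

By Lemma \ref{l5.8}, the supremum in the definition of attraction is the same over $\Sigma_0$ as over $\Sigma$. That only tight sets are attracted is trivial for $p\le5$, and is Theorem \ref{t5.10}(ii) for $p>5$. \fin

\subsection{Sharpness of the conditions}

\begin{theorem}\label{t5.10}
Assume \eqref{1.3}--\eqref{1.7} with $\ell=p$.
\begin{enumerate}
\item[(i)] If some compact set attracts $\{0\}$, then $g$ is nonresonant.
\item[(ii)] If a compact set attracts a bounded set $\B$, then $\B$ is tight.
\item[(iii)] If $p>5$, no bounded set attracts all bounded sets. In particular there is no bounded absorbing set.
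\end{enumerate}
Consequently, a compact uniform attractor exists if and only if $p\le5$ and $g$ is nonresonant.
\end{theorem}
\pf (i) Let $\sigma_n\in\Sigma$, fix $I$, and put $\xi_{u_n}(t)=U_{\sigma_n}(t,-n)0$. For large $n$ these functions are bounded in $\W(I)$, hence equicontinuous in a negative Sobolev space. By hypothesis they are precompact in $X$ at each time. So a subsequence converges in $X$ at every $t\in I$, and in $L^2(I;X)$. Then $f(u_n)$ converges in $L^2(I\times\Omega)$.

Put $w=u_n-u_j$. By \eqref{2.4} and \eqref{2.2}, $w_t\to0$ in $L^{p+1}(I\times\Omega)$ as $n,j\to\infty$. Hence $h(\partial_tu_n)$ converges in $L^q(I\times\Omega)$. For $z$ in the unit ball of $\W(I)$, polarization of the energy identity gives
\[
\int_I\!\int\Box w\,z_t=\big[(\xi_w,\xi_z)_X\big]_{\partial I}-\int_I\!\int w_t\,\Box z,
\]
which tends to zero uniformly in $z$. Since $\sigma_n=\Box u_n+h(\partial_tu_n)+f(u_n)$, we obtain $|\sigma_n-\sigma_j|_I\to0$. So every sequence in $\Sigma$ has a Cauchy subsequence.

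(ii) By \eqref{5.3} and \eqref{2.1}, solutions starting in $\B$ satisfy
\begin{equation}\label{5.11}
\|u(t)-u(0)\|_{p+1}\le C(\B,t).
\end{equation}
Given $\eta$, choose $t$ so that all $\xi_u(t)$ are within $\eta/2$ of the compact set. That set is tight, so there are functions $u'$, bounded in $L^{p+1}$, with $\|\nabla(u(t)-u')\|\le\eta$. Then $u_0'=u'-(u(t)-u(0))$ is as required in Definition \ref{d2.2}.

(iii) Take $x_0\in\Omega$ and $\phi\in C_c^\infty(\R^3)$. For large $n$ let $u_n$ have the data $(n^{1/2}\phi(n(x-x_0)),0)$. These data all have norm $\|\nabla\phi\|$ in $X$. Since $q<6/5$,
\[
\|\Delta u_n(0)\|_q=Cn^{5/2-3/q}\to0.
\]
By \eqref{5.11}, for each fixed $t$,
\[
(\nabla u_n(t),\nabla u_n(0))=\|\nabla\phi\|^2-(u_n(t)-u_n(0),\Delta u_n(0))\to\|\nabla\phi\|^2.
\]
Thus $\liminf_n\|\nabla u_n(t)\|\ge\|\nabla\phi\|$ for every $t$, and $\|\nabla\phi\|$ is arbitrary.

The last assertion follows from (i), (iii) and Theorem \ref{t5.9}. \fin

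\end{document}
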